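\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Lb}{\bar{\mathcal L}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\m}{\mathfrak m}
\newcommand{\one}{\mathbf 1}
\newcommand{\ep}{\epsilon}
\newcommand{\tr}{\operatorname{trace}}

\title{Effective Diffusions from Two Linear Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a compact Riemannian manifold. X.-M.~Li showed that the geodesic
flow on its orthonormal frame bundle, perturbed by fast random rotations of
the frame, has a diffusion as its effective motion. We give a short proof
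from It\^o's formula and two linear equations in finite dimensions, with no
ergodic or elliptic theory for the fast motion. The same computation
identifies the limit for every elliptic noise, gives a weak error of order
$\ep$, and yields the construction of a Brownian motion on $S^2$ from the
Hopf fibration.
\end{abstract}

\noindent{\it keywords.} homogenisation, geodesic flows, kinetic Brownian
motion, frame bundle, Hopf fibration, intertwining.

\section{Introduction}

A system driven by a fast centred noise is usually homogenised by studying
the long time behaviour of the noise. One finds its invariant measure, solves
Poisson equations for its generator, and averages. When the noise acts by
rotations this analysis can be dispensed with. Every quantity to be averaged
is then a rotated tensor, and on rotated tensors the generator acts as a
matrix.

Let $M$ be a compact Riemannian manifold of dimension $n\ge2$, and let
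$\pi:OM\to M$ be its orthonormal frame bundle with the Levi-Civita
connection. For $v\in\R^n$ let $H_v(u)$ be the horizontal lift of $uv$
through the frame $u$. We write $H_i=H_{e_i}$ for the standard basis
$e_1,\dots,e_n$, and $\Delta_H=\sum_iH_i^2$. For $A\in\so(n)$ let
$A^*(u)=\frac{d}{ds}\big|_{s=0}ue^{sA}$. The same formula defines a left
invariant vector field on $SO(n)$. Fix a unit vector $e_0$, matrices
$A_0,\dots,A_m\in\so(n)$ and independent Brownian motions $w^1,\dots,w^m$.
The perturbed geodesic flow is the solution of the Stratonovich equation
\begin{equation}\label{sde}
du_t^\ep=H_{e_0}(u_t^\ep)\,dt
+\frac1{\sqrt\ep}\sum_{k=1}^mA_k^*(u_t^\ep)\circ dw_t^k
+\frac1\ep A_0^*(u_t^\ep)\,dt,\qquad u_0^\ep=u_0 .
\end{equation}
Its slow variables are $x_t^\ep=\pi(u_t^\ep)$ and the horizontal lift
$\tilde x_t^\ep$ of this curve through $u_0$. The fast motion is governed by
the operator $\A=\frac12\sum_{k=1}^m(A_k^*)^2+A_0^*$ on $SO(n)$. We denote by
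$\Delta^L$ the Laplacian of $SO(n)$ for the inner product $\tr(AB^T)$.

Li's theorem \cite[Theorem 4.3]{Li12} asserts that $x^\ep_{t/\ep}$ and
$\tilde x^\ep_{t/\ep}$ converge in law whenever $\A$ is elliptic. For
$\A=\frac12\Delta^L$ it identifies the limiting generators as
$\frac4{n(n-1)}\Delta$ and $\frac4{n(n-1)}\Delta_H$.

The proof in \cite{Li12}, developed in \cite{Li16a}, solves a Poisson equation
on the group and proves tightness with a modified distance function. It then
freezes the slow variable on short intervals in order to apply the ergodic
theorem, and identifies the limit through a martingale problem.
Angst-Bailleul-Tardif \cite{ABT} treat an isotropic model by rough paths. They
prove convergence of the flat process and of its L\'evy area, then tightness in
a rough path space, and apply Lyons' continuity theorem. Perruchaud \cite{Per}
extends this route by mixing estimates. A general theory, based on Fredholm
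operators and a sub-elliptic law of large numbers, is given in \cite{Li16b},
with a weak error of order $\ep|\log\ep|^{1/2}$.

\medskip
{\bf Main Results.}
We prove Li's theorem in full from one identity, (\ref{intertwine}) below. It
says that the generator of the slow and fast variables together is intertwined
with a linear map on the tensors over $\R^n$,
\[
\tau\mapsto\ep^{-2}K\tau+\ep^{-1}e_0\otimes\tau,
\qquad K=\tfrac12\sum_{k=1}^mA_k^2+A_0 .
\]
This map does not involve the manifold. Homogenisation is thereby reduced to
finding a vector $a$ and a matrix $b$ such that $Ka+e_0=0$ and
$Kb+e_0\otimes a$ is rotation invariant. They exist because
$\langle K\tau,\tau\rangle=-\frac12\sum_{k\ge1}|A_k\tau|^2$. The proof uses no
invariant measure, ergodic theorem, mixing estimate or elliptic theory, and
neither a time discretisation nor rough paths.

Section \ref{example} shows the mechanism in the plane. Section \ref{core}
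contains the whole limit argument. In section \ref{geodesic} we deduce Li's
theorem, with a weak error of order $\ep$, and find that the limit on $M$ is a
rescaled Brownian motion for every elliptic $\A$. In section \ref{hopf} we
deduce the other result announced in the abstract of \cite{Li12}, on the Hopf
fibration, whose statement needs two corrections. Section \ref{extensions}
covers the settings of \cite{Li16a} and \cite{ABT}. The two averaging theorems
of \cite{Li12} concern different equations and are not discussed.

Correcting a test function by terms of order $\ep$ and $\ep^2$ is a classical
device, see Kurtz \cite{Kurtz}, Papanicolaou-Stroock-Varadhan \cite{PSV} and
Ethier-Kurtz \cite[Chapter 12]{EK}. So is the comparison with the limiting
backward equation, see Papanicolaou \cite{Pap}. For piecewise geodesics with
Poisson switching the corresponding limit theorem is due to Pinsky \cite{Pin}.
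That $g\mapsto ge_0$ is an eigenfunction of $\Delta^L$ is used in \cite{Li12}
to compute the constant, and representation theory serves the same purpose in
\cite{Li18}. Our contribution is to obtain both correctors, for arbitrary
elliptic $\A$, from constant tensors. The linear algebra then proves the
convergence as well as giving the constant.

Convergence in law always refers to continuous paths, with uniform convergence
on bounded intervals. Besides It\^o's formula we use two textbook facts.
\begin{itemize}
\item[(a)] Let $V_0,\dots,V_n$ be smooth vector fields on a compact manifold
$N$, and $P_t$ the semigroup of the diffusion with generator
$\mathcal L=\frac12\sum_{i\ge1}V_i^2+V_0$, which may be degenerate. For smooth
$F$ the function $P_tF(y)$ is smooth on $[0,\infty)\times N$ and
$\partial_tP_tF=\mathcal LP_tF$. See \cite[Chapter V, \S3]{IW}.
\item[(b)] A family of It\^o processes in $\R^d$ is tight if their initial
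values, drifts and diffusion coefficients are bounded by one constant. Indeed
$\E|z_t-z_s|^4\le C_T|t-s|^2$ on $[0,T]$ by the Burkholder-Davis-Gundy
inequality, and Kolmogorov's criterion applies. See
\cite[Chapter I, \S4]{IW}.
\end{itemize}

\section{A Basic Example}\label{example}

Consider a particle in the plane whose direction $\theta$ is a fast Brownian
motion. On the diffusive time scale its generator is
\[
\mathcal L^\ep=\frac1\ep D+\frac1{2\ep^2}\partial_\theta^2,
\qquad D=\cos\theta\,\partial_1+\sin\theta\,\partial_2 .
\]
If $f$ is a function of the position, then $\partial_\theta^2Df=-Df$ and
$\partial_\theta^2D^2f=2\Delta f-4D^2f$. Hence
\[
\mathcal L^\ep\big(f+2\ep Df+\ep^2D^2f\big)=\Delta f+\ep D^3f .
\]
The effective generator $\Delta$ appears without any averaging. All that
matters is that $Df$ and $D^2f$ are a linear and a quadratic form in the
velocity, and that the fast generator preserves these two finite dimensional
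spaces. This remains true in any dimension, for any left invariant noise, and
for vector fields that do not commute.

\section{Homogenisation of Rotating Vector Fields}\label{core}

In this section $H_1,\dots,H_n$, $n\ge2$, are arbitrary smooth vector fields
on a compact manifold $N$, and $H_v=\sum_iv^iH_i$. Let $e_0\in\R^n$ and
$A_0,\dots,A_m\in\so(n)$. We assume that $A_1,\dots,A_m$ generate $\so(n)$ as
a Lie algebra. For $0<\ep\le1$ consider the system on $N\times SO(n)$
\begin{equation}\label{system}
\dot y_t=\frac1\ep H_{g_te_0}(y_t),\qquad
dg_t=\frac1\ep\sum_{k=1}^mg_tA_k\circ dW_t^k+\frac1{\ep^2}g_tA_0\,dt .
\end{equation}
Here $y_0$ is fixed, $g_0=I$, and $W$ is a Brownian motion in $\R^m$ with
filtration $(\F_t)$. We write $y^\ep$ when the parameter needs to be shown.

The matrix $K=\frac12\sum_{k=1}^mA_k^2+A_0$ is invertible, by Lemma
\ref{algebra} below. Put
\begin{equation}\label{constants}
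a=-K^{-1}e_0,\qquad \lambda=\frac{\langle e_0,a\rangle}n,\qquad
\kappa=\begin{cases}\frac12\det(e_0,a),&n=2,\\ 0,&n\ge3.\end{cases}
\end{equation}
Then $n\lambda=-\langle Ka,a\rangle=\frac12\sum_{k\ge1}|A_ka|^2$. This is
positive unless $e_0=0$, since no non-zero vector is annihilated by a set of
generators of $\so(n)$. Let $\bar y$ be the diffusion started at $y_0$ with
generator
\[
\Lb=\lambda\sum_{i=1}^nH_i^2+\kappa[H_1,H_2],
\]
and let $P_t$ be its semigroup.

\begin{theorem}\label{limit}
As $\ep\to0$ the process $y^\ep$ converges in law to $\bar y$. For each smooth
$F:N\to\R$ and $T>0$ there is a constant $C$ such that, almost surely,
\begin{equation}\label{rate}
\big|\E\{F(y_t^\ep)\mid\F_s\}-P_{t-s}F(y_s^\ep)\big|\le C\ep,
\qquad 0\le s\le t\le T,\quad 0<\ep\le1 .
\end{equation}
\end{theorem}

\begin{proof}
{\it The intertwining.}
Let $\one$ be the unit of the tensor algebra
$\bigoplus_{r\ge0}(\R^n)^{\otimes r}$. Only degrees $r\le3$ will be needed. A
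rotation $g$ acts on tensors by $g\one=\one$ and
$g(v_1\otimes\dots\otimes v_r)=gv_1\otimes\dots\otimes gv_r$. An element
$A\in\so(n)$ acts by $A\tau=\frac d{ds}\big|_{s=0}e^{sA}\tau$, and we extend
$K$ to tensors by $K\tau=\frac12\sum_{k\ge1}A_k(A_k\tau)+A_0\tau$. To each
tensor $\tau$ we associate a differential operator $D_\tau$ on $N$, linear in
$\tau$, by
\[
D_\one f=f,\qquad D_{v_1\otimes\dots\otimes v_r}f=H_{v_1}\cdots H_{v_r}f .
\]
For constant tensors $\tau,\sigma$ and smooth $f$, the two equations in
(\ref{system}) give
\[
d(g_t\tau)=\frac1{\ep^2}g_tK\tau\,dt+\frac1\ep\sum_kg_tA_k\tau\,dW_t^k,
\qquad
\frac d{dt}D_\sigma f(y_t)=\frac1\ep D_{g_te_0\otimes\sigma}f(y_t).
\]
Now $D_\sigma f(y_t)$ is linear in $\sigma$ and $C^1$ in $t$, and
$ge_0\otimes g\tau=g(e_0\otimes\tau)$. The product rule therefore yields
\begin{equation}\label{intertwine}
d\big[D_{g_t\tau}f(y_t)\big]
=D_{g_t(\ep^{-2}K\tau+\ep^{-1}e_0\otimes\tau)}f(y_t)\,dt
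+\frac1\ep\sum_kD_{g_tA_k\tau}f(y_t)\,dW_t^k .
\end{equation}

{\it The choice of $\tau$.}
Let $I=\sum_{i=1}^ne_i\otimes e_i$, $J=e_1\otimes e_2-e_2\otimes e_1$ and
$c=\lambda I+\kappa J$. Then $gc=c$ for all $g\in SO(n)$, and $D_c=\Lb$. By
Lemma \ref{algebra} there is $b\in\R^n\otimes\R^n$ with $Kb+e_0\otimes a=c$.
For $\tau=\one+\ep a+\ep^2b$ we find
\[
\ep^{-2}K\tau+\ep^{-1}e_0\otimes\tau
=\ep^{-1}(Ka+e_0)+(Kb+e_0\otimes a)+\ep\,e_0\otimes b
=c+\ep\,e_0\otimes b .
\]
With $\eta=a+\ep b$, identity (\ref{intertwine}) becomes
\begin{equation}\label{key}
d\big[(f+\ep D_{g_t\eta}f)(y_t)\big]
=\big(\Lb f+\ep D_{g_t(e_0\otimes b)}f\big)(y_t)\,dt
+\sum_kD_{g_tA_k\eta}f(y_t)\,dW_t^k .
\end{equation}
No negative power of $\ep$ remains. Since $N$ and $SO(n)$ are compact, each
derivative of $f$ in (\ref{key}) is bounded by a constant independent of
$\ep$.

{\it Finite dimensional distributions.}
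Apply (\ref{key}) for $r\in[s,t]$ to the time dependent function
$f_r=P_{t-r}F$, whose derivatives are bounded by (a). The time dependence adds
the drift $-(\Lb f_r+\ep D_{g_r\eta}\Lb f_r)(y_r)$, so the term $\Lb f_r$
cancels. Thus $F(y_t)-P_{t-s}F(y_s)$ is the sum of an It\^o integral over
$[s,t]$ with bounded integrand and a remainder bounded by $C\ep$. This proves
(\ref{rate}).

Let $t_1<\dots<t_j$ and let $F_1,\dots,F_j$ be smooth. By (\ref{rate}), the
expectation $\E[F_1(y_{t_1})\cdots F_j(y_{t_j})]$ changes by $O(\ep)$ if we
drop the last factor and replace $F_{j-1}$ by the smooth function
$F_{j-1}P_{t_j-t_{j-1}}F_j$. After $j$ such steps we reach
$\E[F_1(\bar y_{t_1})\cdots F_j(\bar y_{t_j})]$. These products span a dense
subspace of $C(N^j)$, so the finite dimensional distributions converge.

{\it Tightness.}
Embed $N$ in some $\R^d$ and apply (\ref{key}) to the coordinate functions. It
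shows that $y^\ep$ is uniformly within $C\ep$ of an It\^o process $z^\ep$
whose coefficients are bounded independently of $\ep$. By (b) the family
$z^\ep$ is tight, and its finite dimensional distributions converge to those
of $\bar y$. Hence $z^\ep$, and with it $y^\ep$, converges in law to $\bar y$.
\end{proof}

It remains to solve the two linear equations.

\begin{lemma}\label{algebra}
The map $K$ is invertible on $\R^n$, and there is $b\in\R^n\otimes\R^n$ such
that $Kb+e_0\otimes a=\lambda I+\kappa J$.
\end{lemma}

\begin{proof}
Rotations act isometrically on $(\R^n)^{\otimes r}$, so each $A_k$ acts skew
symmetrically. If $\tau\in(\R^n)^{\otimes r}$ is orthogonal to the image of
$K$, then
\[
0=\langle K\tau,\tau\rangle=-\frac12\sum_{k=1}^m|A_k\tau|^2 .
\]
The Lie subalgebra $\{A:A\tau=0\}$ thus contains $A_1,\dots,A_m$ and equals
$\so(n)$, that is, $\tau$ is $SO(n)$-invariant. Taking orthogonal complements,
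every tensor orthogonal to the invariant tensors lies in the image of $K$.

For $r=1$ the only invariant tensor is $0$, so $K$ is invertible. For $r=2$
the invariant tensors are the matrices commuting with all rotations. The
symmetric part of such a matrix has a quadratic form which is constant on the
unit sphere, so it is a multiple of $I$. The skew part lies in the centre of
$\so(n)$, which is $\R J$ for $n=2$ and zero for $n\ge3$. Since $|I|^2=n$ and
$|J|^2=2$, (\ref{constants}) says that $\lambda I+\kappa J$ is the orthogonal
projection of $e_0\otimes a$ onto the invariant tensors. Hence
$\lambda I+\kappa J-e_0\otimes a$ lies in the image of $K$.
\end{proof}

\section{Effective Motions on Principal Bundles}

\subsection{Perturbation to the Geodesic Flow}\label{geodesic}

We return to equation (\ref{sde}). The operator $\A$ is elliptic exactly when
$A_1,\dots,A_m$ span $\so(n)$, so the following theorem contains
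\cite[Theorem 4.3]{Li12}.

\begin{theorem}\label{main}
Let $M$ be a compact Riemannian manifold of dimension $n\ge2$ and let
$u_0\in OM$. Suppose that $A_1,\dots,A_m$ generate $\so(n)$, and define
$\lambda>0$ and $\kappa$ by (\ref{constants}). Then $\tilde x^\ep_{t/\ep}$
converges in law to the diffusion on $OM$ with generator
$\lambda\Delta_H+\kappa[H_1,H_2]$, with the error bound (\ref{rate}). Its
projection $x^\ep_{t/\ep}$ converges in law to the rescaled Brownian motion
with generator $\lambda\Delta$. If $\A=\frac12\Delta^L$ then
\[
\lambda=\frac4{n(n-1)},\qquad\kappa=0 .
\]
\end{theorem}

\begin{proof}
Solve (\ref{system}) with $N=OM$, $y_0=u_0$ and $W_t=\sqrt\ep\,w_{t/\ep}$.
Right translation by $g$ maps $H_{ge_0}(y)$ to $H_{e_0}(yg)$, since it
preserves horizontal vectors and their projections. By the Stratonovich chain
rule, $U_t=y_tg_t$ satisfies
\[
dU_t=\frac1\ep H_{e_0}(U_t)\,dt+\frac1\ep\sum_kA_k^*(U_t)\circ dW_t^k
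+\frac1{\ep^2}A_0^*(U_t)\,dt,\qquad U_0=u_0 .
\]
This is the equation for $u^\ep_{t/\ep}$, so $u^\ep_{t/\ep}=y_tg_t$ by
uniqueness. The curve $y_t$ is horizontal and lies over $x^\ep_{t/\ep}$. Hence
$y_t=\tilde x^\ep_{t/\ep}$, and Theorem \ref{limit} gives the first assertion.

It follows that $x^\ep_{t/\ep}$ converges in law to $\pi(\bar y_t)$. For
smooth $f$ on $M$ we have $H_iH_j(f\circ\pi)(u)=\nabla df(ue_i,ue_j)$, which
is symmetric in $i$ and $j$. So $\Lb(f\circ\pi)=(\lambda\Delta f)\circ\pi$,
and $\pi(\bar y_t)$ is a $\lambda\Delta$-diffusion.

Finally, $\A$ maps the function $g\mapsto gv$ to $g\mapsto gKv$, so the matrix
$K$ depends only on $\A$. If $\A=\frac12\Delta^L$ we may compute it with
$A_0=0$ and the orthonormal basis $(E_{ij}-E_{ji})/\sqrt2$, $i<j$, where
$E_{ij}$ are the elementary matrices:
\[
K=-\frac14\sum_{i<j}(E_{ii}+E_{jj})=-\frac{n-1}4\,I .
\]
Thus $a=\frac4{n-1}e_0$, which gives the stated $\lambda$ and $\kappa$.
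\end{proof}

The absence of torsion was used only for the symmetry of $\nabla df$. For any
metric connection both processes still converge, with the same formula for the
generator on $OM$. If $\kappa=0$ the generator on $M$ is then
$\lambda\tr\nabla d$.

On a surface the vertical drift $\kappa[H_1,H_2]$ does occur. Let $R$ be the
rotation by $\pi/2$ and take $m=1$, $A_1=R$, $A_0=\omega R$. Then
$\lambda=1/(1+4\omega^2)$ and $\kappa=2\omega/(1+4\omega^2)$. This may be
compared with the area correction produced by a magnetic field in
Friz-Gassiat-Lyons \cite{FGL}.

\subsection{The Hopf Fibration}\label{hopf}

Give $\mathfrak{su}(2)$ the inner product $\frac12\tr(AB^*)$ and the
orthonormal basis
\[
X_1=\begin{pmatrix}i&0\\0&-i\end{pmatrix},\qquad
X_2=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
X_3=\begin{pmatrix}0&i\\i&0\end{pmatrix}.
\]
Let $U(1)=\exp(\R X_1)$, and give $S^2=SU(2)/U(1)$ the metric for which the
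projection $\pi$ is a Riemannian submersion. The horizontal space at $u$ is
$u\m$, where $\m$ is spanned by $X_2$ and $X_3$. Here $\Delta_H$ denotes the
sum of the squares of the left invariant vector fields of $X_2$ and $X_3$. For
$Y_0\in\m$ and a real Brownian motion $w$, Li considers the system
\[
du_t^\ep=u_t^\ep Y_0g_t^\ep\,dt+\frac1{\sqrt\ep}u_t^\ep X_1\circ dw_t,\qquad
dg_t^\ep=\frac1{\sqrt\ep}g_t^\ep X_1\circ dw_t
\]
on $SU(2)\times U(1)$, started at $(u_0,I)$. As before $x_t^\ep=\pi(u_t^\ep)$,
and $\tilde x_t^\ep$ is its horizontal lift through $u_0$.

\begin{theorem}\label{hopf-theorem}
The processes $\tilde x^\ep_{t/\ep}$ and $x^\ep_{t/\ep}$ converge in law to the
diffusions with generators $|Y_0|^2\Delta_H$ and $|Y_0|^2\Delta_{S^2}$
respectively.
\end{theorem}

\begin{proof}
Since $X_1X_2=-X_3$ and $X_1X_3=X_2$, left multiplication by $X_1$ is a skew
symmetric map $A_1$ of $\m\simeq\R^2$ with $A_1^2=-I$. So $U(1)$ acts on $\m$
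by rotations. In the differential of $u_t^\ep(g_t^\ep)^{-1}$ the noise terms
cancel, leaving the horizontal term $u_t^\ep Y_0\,dt$. Hence
$\tilde x_t^\ep=u_t^\ep(g_t^\ep)^{-1}$ and
$\frac d{dt}\tilde x_t^\ep=\tilde x_t^\ep g_t^\ep Y_0$.

Thus $y_t=\tilde x^\ep_{t/\ep}$ solves (\ref{system}) with $H_v(y)=yv$,
$e_0=Y_0$, $m=1$ and $A_0=0$. We have $K=-\frac12I$, $a=2Y_0$,
$\lambda=|Y_0|^2$ and $\kappa=0$, and Theorem \ref{limit} applies. The curves
$ue^{sX_2}$ and $ue^{sX_3}$ project to orthogonal unit speed geodesics. So
$\Delta_H(f\circ\pi)=(\Delta_{S^2}f)\circ\pi$, which identifies the limit on
$S^2$.
\end{proof}

This differs from \cite[Theorem 3.1]{Li12} in two respects. First, the
generator is stated there as $\frac12|Y_0|^2\Delta_H$, because the factor
$\frac12$ is omitted in an application of It\^o's formula. The constant can be
checked directly. Since $(g^\ep Y_0)^2=-|Y_0|^2I$, the matrix $\mu(t)=\E y_t$
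solves
\[
\ep^2\mu''+\tfrac12\mu'+|Y_0|^2\mu=0,\qquad
\mu(0)=u_0,\quad\mu'(0)=\ep^{-1}u_0Y_0 .
\]
For fixed $t>0$ this gives $\mu(t)=e^{-2|Y_0|^2t}u_0(I+2\ep Y_0)+O(\ep^2)$. The
matrix function $F(y)=y$ satisfies $\Delta_HF=-2F$, so the constant is
$|Y_0|^2$. The standard Brownian motion on $S^2$ is obtained for
$|Y_0|^2=\frac12$. We also see that the order $\ep$ in (\ref{rate}) cannot be
improved.

Secondly, the convergence of the lift is stated there to be in probability.
With the given driving motion $w$ this fails whenever $Y_0\ne0$. Suppose that
$\tilde x^\ep_{t/\ep}\to\xi$ in probability for some $t>0$, and let
$\G_s=\sigma\{w_r:r\le s\}$. By (\ref{rate}) with $F(y)=y$, for fixed $s$ and
small $\ep$,
\[
\E\{\tilde x^\ep_{t/\ep}\mid\G_s\}
=e^{-2|Y_0|^2(t-\ep s)}\,y^\ep_{\ep s}+O(\ep).
\]
By tightness $y^\ep_{\ep s}\to u_0$ in probability, so
$\E\{\xi\mid\G_s\}=e^{-2|Y_0|^2t}u_0$ for every $s$. Letting $s\to\infty$ gives
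$\xi=e^{-2|Y_0|^2t}u_0$, which is impossible as $\xi$ is unitary.

\subsection{Two Extensions}\label{extensions}

{\it A slower vertical drift.}
The equation in \cite{Li16a} contains a further term $\bar A^*(u_t^\ep)\,dt$,
with $\bar A\in\so(n)$. This adds $\ep^{-1}\bar A\tau$ to the tensor in the
drift of (\ref{intertwine}). Take $\tau=\one+\ep a+\ep^2b'$ with
$b'=b-K^{-1}\bar Aa$. The tensor in the drift is then
$c+\ep(\bar Ab'+e_0\otimes b')$, and the rest of the proof and the limit are
unchanged.

\medskip
{\it Non-compact manifolds.}
The convergence in law in Theorem \ref{main} holds whenever $M$ is complete
and stochastically complete. Indeed $y^\ep$ exists for all time, being a
horizontal curve of constant speed. So does $\bar y$, since its projection does
not explode and the fibres are compact.

Let $U\ni\pi(u_0)$ be open and relatively compact, and let $\Omega_U$ be the
open set of paths $[0,T]\to\pi^{-1}(U)$. By doubling a larger smooth domain,
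identify a neighbourhood of $\bar U$ isometrically with an open subset of a
compact Riemannian manifold. The laws of $y^\ep$ and $\bar y$, restricted to
$\Omega_U$, are the same for the two manifolds. For an open set $O$ of paths in
$OM$, the compact case therefore gives
\[
\liminf_{\ep\to0}\p(y^\ep\in O)
\ge\liminf_{\ep\to0}\p(y^\ep\in O\cap\Omega_U)
\ge\p(\bar y\in O\cap\Omega_U).
\]
As $U$ increases to $M$ the right hand side tends to $\p(\bar y\in O)$, and the
portmanteau theorem gives the convergence.

The kinetic Brownian motion of \cite{ABT} is the case $e_0=e_1$, $A_0=0$ and
$A_k=E_{k+1,1}-E_{1,k+1}$ for $1\le k<n$. These matrices generate $\so(n)$ and
$Ke_1=-\frac{n-1}2e_1$. We recover their limit, a Brownian motion run at speed
$2\lambda=\frac4{n(n-1)}$.

\end{document}
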